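\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of the connected sum theorem for positive intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reiser and Wraith proved that, for $k\geq 2$, a connected sum of manifolds with $k$-core metrics has a metric of positive $k^{th}$ intermediate Ricci curvature. We give a short and self-contained proof of this theorem. Perelman's ambient space and necks are replaced by a single hypersurface $|z|^2=F$ in the product of a surface and a Euclidean space. The Gauss equation reduces its curvature condition to an inequality for the Hessian of a function of two variables, which we solve using powers of a coordinate.
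\end{abstract}

\section{Introduction}

How a positive curvature condition behaves under connected sums depends strongly on the condition. Positive scalar curvature is preserved in dimensions at least three, by Gromov--Lawson \cite{GL}, whereas Gromov's bound on Betti numbers \cite{Gr} excludes any such statement for positive sectional curvature. For positive Ricci curvature there is a useful sufficient condition. Perelman \cite{Pe} constructed Ricci-positive metrics on connected sums of any number of complex projective planes, and Burdick \cite{Bu2} showed that the method applies whenever the summands have what he called \emph{core metrics}. Reiser and Wraith \cite{RW3} extended this to the following conditions.

\begin{definition}
Let $1\leq k\leq n-1$. A Riemannian $n$-manifold with sectional curvature $K$ has \emph{$Ric_k>0$} if $K(e_0,e_1)+\dots+K(e_0,e_k)>0$ for all orthonormal tangent vectors $e_0,\dots,e_k$.
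\end{definition}

Thus $Ric_1>0$ is positive sectional curvature and $Ric_{n-1}>0$ is positive Ricci curvature. By averaging, $Ric_2>0$ implies $Ric_k>0$ for $2\leq k\leq n-1$. We choose the sign of the second fundamental form $\II$ of a boundary so that a Euclidean ball has $\II>0$.

\begin{definition}[\cite{RW3}]\label{k-core}
A metric of $Ric_k>0$ on $M^n$ is a \emph{$k$-core metric} if there is an embedding $\varphi\colon D^n\hookrightarrow M$ for which
\begin{enumerate}
\item $\varphi|_{S^{n-1}}$ is an isometric embedding of the unit round sphere, and
\item the boundary of $M\setminus\varphi(D^n)^\circ$ has $\II\geq0$.
\end{enumerate}
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{RW3}.

\begin{theoremAlph}[Reiser--Wraith]\label{main}
Let $k\geq2$. If each of the $n$-manifolds $M_1,\dots,M_\ell$ has a $k$-core metric, then $M_1\#\dots\#M_\ell$ has a metric of $Ric_k>0$.
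\end{theoremAlph}

As in \cite{Pe,Bu2,RW3}, the punctured summands are glued to a \emph{docking station}: a sphere with $\ell$ holes, whose boundary components are round and almost totally geodesic. The difficulty lies in constructing it. Perelman removes geodesic balls from a doubly warped product, and attaches to each hole a neck along which the boundary metric slowly becomes round. A detailed account is in \cite{Bu1}, and recent constructions such as \cite{WY,Zh} also use necks of this kind. The proof in \cite{RW3} takes over the ambient space and the curvature estimates for the neck from \cite{Pe}. It obtains $Ric_2>0$ from further estimates and an extension of an algebraic criterion from \cite{RW1}.

We use none of these ingredients. Our docking station is a piece of a hypersurface
\[ \{(p,z)\in\Sigma\times\R^{n-1}\mid |z|^2=\delta F(p)\}, \]
where $\Sigma$ is a surface and $\delta>0$ is small. To begin with, $\Sigma$ is flat, $F$ is concave, and $\{F\geq0\}$ is a convex region with $\ell$ corners. Let $x$ be the distance from a supporting line at a corner. We perturb the metric so that the corner becomes a cusp of width about $x^{1+\epsilon^2}$, and we multiply $F$ by $x^{-\epsilon}$. The first change creates negative curvature of order $\epsilon^2/x^2$, but the second adds concavity of relative order $\epsilon/x^2$, which is enough to retain $Ric_2>0$. The cross-sections over the cusp are Euclidean ellipsoids with semi-axes about $x^{1+\epsilon^2}$ and $\sqrt\delta\,x^{(1-\epsilon)/2}$. We cut where the semi-axes agree.

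The underlying geometric idea is Perelman's: arrange the holes along a circle, make the transverse spheres $S^{n-2}$ small, and let their warping compensate for negative curvature in the remaining two directions. What is new here is its realization by a hypersurface. Smoothness at $z=0$ is then automatic, there are no necks to attach, and the only curvature estimate for the docking station is two-dimensional. Near the cusps our surface is a Grushin half-plane, a space known in Ricci geometry from \cite{PW,DHPW}.

The final step uses the gluing theorem for $Ric_k>0$ from \cite{RW2}, just as \cite{RW3} does. We include a one-page proof of the case we need, so that the whole argument relies only on textbook Riemannian geometry.

Section \ref{prelim} contains the curvature criterion for hypersurfaces. In Section \ref{docking} we construct the docking station and deduce Theorem \ref{main}. The gluing theorem is proved in Section \ref{gluing_section}.

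\section{Preliminaries}\label{prelim}

For symmetric bilinear forms, $A>B$ means that $A-B$ is positive definite.

\begin{proposition}\label{criterion}
Let $(\Sigma,h)$ be a surface with Gauss curvature $K_h$, let $F\colon\Sigma\to\R$ be a smooth function with $0$ as a regular value, and let $n\geq3$. Give
\[ N=\{(p,z)\in\Sigma\times\R^{n-1}\mid |z|^2=F(p)\} \]
the metric induced by $h+|dz|^2$. Then $N$ has $Ric_2>0$ at $(p,z)$, provided that at $p$ we have
\begin{align}
-\Hess_h F&>2|K_h|F\,h,\label{concave}\\
|K_h|F&<1.\label{thin}
\end{align}
\end{proposition}

\begin{proof}
Put $\Phi=|z|^2-F$. Along $N$ we have $W^2:=|\nabla\Phi|^2=4F+|dF|^2>0$, so $N$ is a smooth hypersurface with unit normal $\xi=\nabla\Phi/W$. Let
\[ H=\Hess\Phi=2|dz|^2-\Hess_hF, \]
and let $\omega$ be the pull-back of a local area form of $\Sigma$. For orthonormal $e_0,e_1,e_2\in T_{(p,z)}N$ the Gauss equation gives
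\begin{equation}\label{gauss}
\sum_{i=1}^2K(e_0,e_i)=K_h\sum_{i=1}^2\omega(e_0,e_i)^2+\frac1{W^2}\sum_{i=1}^2\bigl(H(e_0,e_0)H(e_i,e_i)-H(e_0,e_i)^2\bigr).
\end{equation}
Expanding $|\omega|^2=1$ in an orthonormal basis containing $e_0,e_1,e_2,\xi$, we find
\[ \sum_{i=1}^2\omega(e_0,e_i)^2\leq1-|\omega(\xi,\cdot)|^2=1-\frac{|dF|^2}{W^2}=\frac{4F}{W^2}. \]

Let $b_1\leq b_2\leq b_3$ be the eigenvalues of $H$ restricted to $E=\mathrm{span}(e_0,e_1,e_2)$. By \eqref{concave} and \eqref{thin} we have $b_1>2|K_h|F\geq0$. Since $\dim E>\dim\Sigma$, some non-zero vector of $E$ is tangent to $\R^{n-1}$, and hence $b_3\geq2$. The form induced by $H$ on $\Lambda^2E$ has eigenvalues $b_1b_2\leq b_1b_3\leq b_2b_3$. The last sum in \eqref{gauss} consists of its values on the orthonormal vectors $e_0\wedge e_1$ and $e_0\wedge e_2$, so this sum is at least $b_1b_2+b_1b_3>4|K_h|F$. Therefore \eqref{gauss} is positive.
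\end{proof}

Note that \eqref{concave} is unaffected when $F$ is multiplied by a positive constant.

\section{The docking station}\label{docking}

Theorem \ref{main} will follow from the next result. It corresponds to \cite[Theorem 3.1]{RW3}, where the boundary is in addition umbilic, a property we do not need.

\begin{theorem}\label{docking_station}
Let $n\geq3$, $\ell\geq1$ and $\nu>0$. There are embeddings $\psi_1,\dots,\psi_\ell\colon D^n\hookrightarrow S^n$ with disjoint images, and a metric of $Ric_2>0$ on $S^n\setminus\bigsqcup_i\psi_i(D^n)^\circ$, such that each $\psi_i|_{S^{n-1}}$ is an isometric embedding of the unit round sphere and the principal curvatures of the boundary lie in $(-\nu,\nu)$.
\end{theorem}

Our model for a corner is the function
\[ f_L(x,y)=x-x^2-\frac{y^2}{Lx} \]
on the half-plane $x>0$, where $L>0$. Its Euclidean Hessian $-2dx^2-\frac{2}{Lx}(dy-\frac yxdx)^2$ is negative definite, and
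\begin{equation}\label{triangle}
f_L(x,y)\geq0\quad\Longrightarrow\quad x\leq1\ \text{ and }\ y^2\leq Lx^2.
\end{equation}
We first turn this corner into a cusp. For $\epsilon\geq0$ define
\[ h_\epsilon=dx^2+x^{2\epsilon^2}\Bigl(dy+4\epsilon^2\frac yx\,dx\Bigr)^2,\qquad F_\epsilon=x^{-\epsilon}f_L. \]
In particular, $h_0$ is the Euclidean metric.

\begin{lemma}\label{cusp}
Fix $L>0$. For all sufficiently small $\epsilon>0$ we have $|K_{h_\epsilon}|\leq x^{-2}$, and the pair $(h_\epsilon,F_\epsilon)$ satisfies \eqref{concave} on $\{f_L\geq0,\ x\leq\frac13\}$.
\end{lemma}

\begin{proof}
We omit the subscript $\epsilon$ and assume $0<\epsilon\leq\min\{\frac14,\frac2L\}$. Set $a=3\epsilon^2$ and $c=1+\epsilon+8\epsilon^2$, so that $0<c-a<2$. In the coordinates $x$ and $u=x^{4\epsilon^2}y$ we have
\[ h=dx^2+x^{-2a}du^2,\qquad F=P-Q,\quad\text{where}\quad P=x^{1-\epsilon}(1-x),\quad Q=\frac{u^2}{Lx^c}. \]
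For this warped product, $K_h=-a(1+a)x^{-2}$, which gives the first claim, and
\[ \Hess_hF=F_{xx}\,dx^2+2\Bigl(F_{xu}+\frac axF_u\Bigr)dx\,du+\bigl(F_{uu}-ax^{-1-2a}F_x\bigr)du^2. \]
Completing the square with $\sigma=du-(c-a)\frac ux\,dx$ yields
\[ -\Hess_hF=\frac{-x^2P''+\mu Q}{x^2}\,dx^2+\frac{2}{Lx^c}\,\sigma^2+ax^{-1-2a}F_x\,du^2, \]
where
\[ \mu=c(c+1)-2(c-a)^2=-\epsilon+3\epsilon^2-4\epsilon^3+14\epsilon^4\geq-\epsilon(1-\epsilon). \]
Now suppose $F\geq0$ and $x\leq\frac13$. Then $F_x=P'+cQ/x\geq0$. Moreover $-x^2P''>\epsilon(1-\epsilon)P$, so $-x^2P''+\mu Q>\epsilon(1-\epsilon)F$. As $dx$ and $\sigma$ are linearly independent, it follows that
\begin{equation}\label{gain}
-\Hess_hF>\frac\epsilon2\,\theta,\qquad\text{where}\quad\theta=Fx^{-2}dx^2+x^{-c}\sigma^2\geq0.
\end{equation}

On the other hand, $du^2\leq2\sigma^2+8u^2x^{-2}dx^2$, and $x^{-2a}u^2=x^{2\epsilon^2}y^2\leq Lx^2$ by \eqref{triangle}. Hence $h\leq(1+8L)dx^2+2x^{-2a}\sigma^2$. Since $Fx^{-2-2a}\leq x^{-1-\epsilon-2a}\leq x^{-c}$, we obtain
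\begin{equation}\label{loss}
2|K_h|F\,h\leq2a(1+a)(2+8L)\,\theta.
\end{equation}
As $a=3\epsilon^2$, the estimates \eqref{gain} and \eqref{loss} imply \eqref{concave} for small $\epsilon$.
\end{proof}

Next we construct a concave function with $\ell$ corners. Choose distinct points $p_1,\dots,p_\ell$ on a circle of radius $\frac14$ in $\R^2$. Let $(x_i,y_i)$ be Cartesian coordinates with origin $p_i$ whose positive $x_i$-axis passes through the centre of the circle. Let $\Sigma$ be the convex open set $\{x_1>0,\dots,x_\ell>0\}$, and write $f_i=f_L(x_i,y_i)$.

\begin{lemma}\label{corners}
For $L$ sufficiently large there is a smooth function $f\colon\Sigma\to\R$ with negative definite Euclidean Hessian such that, for each $i$, we have $f\leq f_i$, with equality at all points of $\Sigma$ sufficiently close to $p_i$.
\end{lemma}

\begin{proof}
For $j\neq i$ we have $0<x_j(p_i)\leq\frac12$. We can therefore choose $L$ and $\eta>0$ so that $f_j(p_i)>2\eta$ whenever $j\neq i$. We use the standard regularized minimum (cf.\ \cite[Lemma I.5.18]{De}): let $m\colon\R^\ell\to\R$ be the convolution of $\min\{s_1,\dots,s_\ell\}$ with a smooth even probability density supported in $[-\eta,\eta]^\ell$. Then $m$ is smooth and concave, and its partial derivatives are non-negative with sum $1$. Further, $m(s)\leq s_i$, with equality if $s_j\geq s_i+2\eta$ for all $j\neq i$.

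Put $f=m(f_1,\dots,f_\ell)$. Then $f\leq f_i$ and $\Hess f\leq\sum_i(\partial_im)\Hess f_i<0$. Near $p_i$ we have $f_j>x_i+2\eta\geq f_i+2\eta$ for all $j\neq i$, and so $f=f_i$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{docking_station}]
Fix $L$ and $f$ as in Lemma \ref{corners}. Choose disjoint open discs $U_i$ centred at $p_i$, of radius at most $\frac13$, such that $x_j>0$ on $U_i$ for $j\neq i$ and $f=f_i$ on $\Sigma\cap U_i$. Let $U_i'$ be the concentric disc of half the radius, and let $\chi_i\colon U_i\to[0,1]$ be smooth, compactly supported and equal to $1$ on $U_i'$. For $t>0$ set
\[ \Omega=\{f\geq0\},\qquad\Omega_t=\Omega\cap\{x_1\geq t,\dots,x_\ell\geq t\}. \]
By \eqref{triangle} and $f\leq f_i$, the convex set $\Omega_t$ is compact, and $\Omega\cap\{x_i\leq t\}\subseteq U_i'$ for small $t$. In particular, $\Omega'=\Omega\setminus\bigcup_iU_i'$ is compact. Since $f$ is concave and takes positive values, $0$ is a regular value of $f$. We will now choose first $\epsilon$ and then $t$.

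\smallskip
\emph{The surface.} On $\Sigma\cap U_i$, using the coordinates $(x_i,y_i)$, define
\[ h=(1-\chi_i)h_0+\chi_ih_\epsilon,\qquad F=x_i^{-\epsilon\chi_i}f, \]
and put $(h,F)=(h_0,f)$ on the rest of $\Sigma$. As $\epsilon\to0$, the pair $(h,F)$ converges smoothly on compact subsets of $\Sigma$ to $(h_0,f)$, which satisfies \eqref{concave}. So for small $\epsilon>0$ the inequality \eqref{concave} holds on $\Omega'$, and by Lemma \ref{cusp} it also holds on each $\Omega\cap U_i'$. Fix such an $\epsilon$.

\smallskip
\emph{The hypersurface.} For small $t>0$ let
\[ \delta=Lt^{1+\epsilon+2\epsilon^2},\qquad N=\{(p,z)\in\Omega_t\times\R^{n-1}\mid|z|^2=\delta F(p)\}. \]
The function $|K_h|F$ is bounded on $\Omega'$, while on $\Omega_t\cap U_i'$ we have
\[ |K_h|\,\delta F\leq\delta x_i^{-1-\epsilon}\leq Lt^{2\epsilon^2}. \]
Hence $\delta F$ satisfies both \eqref{concave} and \eqref{thin} on $\Omega_t$ when $t$ is small. By Proposition \ref{criterion}, $h+|dz|^2$ induces a metric of $Ric_2>0$ on $N$. We multiply this metric by $\rho^{-2}$, where
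\[ \rho=t^{1+\epsilon^2}\sqrt{L(1-t)}. \]

\smallskip
\emph{The boundary.} Over $U_i'$ write $(x,y)=(x_i,y_i)$, and introduce coordinates $(X,Y,Z)$ by
\[ x=t+\rho X,\qquad y=\rho t^{-\epsilon^2}Y,\qquad z=\rho Z. \]
Here $N$ is given by $X\geq0$ and
\[ \Bigl(\frac tx\Bigr)^{1+\epsilon}Y^2+|Z|^2=\Bigl(\frac xt\Bigr)^{1-\epsilon}\frac{1-x}{1-t}, \]
and the rescaled ambient metric is
\[ \rho^{-2}(h+|dz|^2)=dX^2+\Bigl(\frac xt\Bigr)^{2\epsilon^2}\Bigl(dY+4\epsilon^2\frac\rho xY\,dX\Bigr)^2+|dZ|^2. \]
Setting $X=0$, we see that the $i$-th boundary component is exactly the unit sphere $Y^2+|Z|^2=1$ for the Euclidean metric $dY^2+|dZ|^2$. As $t\to0$ we have $\rho/t\to0$, and $x/t=1+(\rho/t)X$. Thus, smoothly on compact subsets of $(X,Y,Z)$-space, the ambient metric converges to the Euclidean metric and the equation of $N$ converges to $Y^2+|Z|^2=1$. The limit is a round half-cylinder, whose boundary is totally geodesic. For small $t$ the principal curvatures of $\partial N$ therefore lie in $(-\nu,\nu)$.

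\smallskip
\emph{The diffeomorphism type.} By construction $\delta F=\lambda^2f$ for a smooth function $\lambda>0$, which is constant on each $\Omega\cap\{x_i=t\}$. The map $(p,z)\mapsto(p,z/\lambda(p))$ takes $N$ diffeomorphically onto $N_0=\{p\in\Omega_t,\ |z|^2=f(p)\}$. The boundary of the compact convex body
\[ C=\{(p,z)\in\Omega_t\times\R^{n-1}\mid|z|^2\leq f(p)\}\subseteq\R^{n+1} \]
consists of $N_0$ and the $\ell$ disjoint solid ellipsoids $E_i=C\cap\{x_i=t\}$. The parametrization of $\partial E_i$ by $(Y,Z)\in S^{n-1}$ is affine, so it extends to a diffeomorphism $D^n\to E_i$. Radial projection from an interior point of $C$ is a homeomorphism $\partial C\to S^n$. It is a smooth embedding on $N_0$ and on each $E_i$, because their tangent hyperplanes support $C$ and so miss that point. The compositions $\psi_i\colon D^n\to E_i\to S^n$ are the required embeddings.
\end{proof}

To attach the summands we use the gluing theorem, due to Perelman \cite{Pe} for $k=n-1$ and to Reiser--Wraith \cite[Theorem A]{RW2} for general $k$. See \cite{Fr} for its history and a generalization. The following case is proved in Section \ref{gluing_section}.

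\begin{theorem}\label{gluing}
Let $(W_1,g_1)$ and $(W_2,g_2)$ be Riemannian $n$-manifolds of $Ric_k>0$ whose compact boundaries are identified by an isometry. If their second fundamental forms satisfy $\II_1+\II_2>0$, then $W_1\cup_\partial W_2$ has a smooth metric of $Ric_k>0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We argue as in \cite{Bu2,RW3}. Note that $n\geq k+1\geq3$. Let $\varphi_i$ be the embeddings from Definition \ref{k-core}, and let $g$ be the given metric on $W=\bigsqcup_i\bigl(M_i\setminus\varphi_i(D^n)^\circ\bigr)$. Choose a compactly supported smooth function $r$ on $W$ that vanishes on $\partial W$ and has outward normal derivative $1$ there. For small $\nu>0$ the metric $e^{2\nu r}g$ still has $Ric_k>0$. It induces the same metric on $\partial W$, and its second fundamental form is $\II+\nu g\geq\nu g$.

The docking station of Theorem \ref{docking_station} for this $\nu$ has $Ric_k>0$, since $k\geq2$. Attach it to $W$ by the isometries $\psi_i\circ\varphi_i^{-1}$, first composing $\psi_i$ with a reflection of $D^n$ if the orientations require it. The resulting manifold is $M_1\#\dots\#M_\ell$, and by Theorem \ref{gluing} it has a metric of $Ric_k>0$.
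\end{proof}

\section{The gluing theorem}\label{gluing_section}

We interpolate between the two metrics with one convex function of the distance to the boundary. Interpolations of this shape were used for scalar curvature by Brendle--Marques--Neves \cite{BMN}, and the favourable sign of the determinant term below is also exploited in \cite[Section 2.1]{RW2}.

\begin{proof}[Proof of Theorem \ref{gluing}]
Using normal coordinates on both sides, identify a neighbourhood of the common boundary with $\partial W_1\times[-t_0,t_0]$, where $t\leq0$ on $W_1$. Write $g_i=dt^2+g_i(t)$ and extend both families $g_i(t)$ smoothly across $t=0$. Then $g_1-g_2=2tA$ for a smooth symmetric tensor $A$ with $A(\partial_t,\cdot)=0$, which equals $\II_1+\II_2$ at $t=0$. After decreasing $t_0$, both metrics have $Ric_k>0$ on this neighbourhood, and $A\geq0$.

For $0<\tau<t_0$ let $\beta$ be the smooth function with $\beta(t)=0$ for $t\leq-\tau$, $\beta(t)=t$ for $t\geq\tau$, and
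\[ \beta'(t)=\frac12\Bigl(1+\tanh\tan\frac{\pi t}{2\tau}\Bigr)\quad\text{for }|t|<\tau. \]
It satisfies $\beta''\geq\beta'(1-\beta')/\tau$. For small $\tau$ the tensor
\[ g=g_1-2\beta(t)A \]
is a smooth metric, equal to $g_1$ for $t\leq-\tau$ and to $g_2$ for $t\geq\tau$. We show that it has $Ric_k>0$.

Consider a point with $|t|\leq\tau$ and put $s=\beta'(t)\in[0,1]$. We work in a fixed finite collection of product charts, in which all error terms below are uniform. At this point $g$, $g_1$ and $g_2$ agree up to $O(\tau)$, and
\begin{align*}
\partial g&=(1-s)\,\partial g_1+s\,\partial g_2+O(\tau),\\
\partial^2g&=(1-s)\,\partial^2g_1+s\,\partial^2g_2-2\beta''\,dt\otimes dt\otimes A+O(\tau).
\end{align*}
The Christoffel symbols therefore satisfy $\Gamma=(1-s)\Gamma_1+s\Gamma_2+O(\tau)$. From $g_2-g_1=-2tA$ we also get $\Gamma_2-\Gamma_1=T+O(\tau)$, where, viewing $A$ as an endomorphism by means of $g$,
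\[ T(v,w)=A(v,w)\partial_t-dt(v)Aw-dt(w)Av. \]
For vectors $v,w$ with constant coefficients, the curvature $R_g(v,w):=g(R(v,w)w,v)$ is given by
\[ R_g(v,w)=\partial_v\partial_wg(v,w)-\tfrac12\partial_v^2g(w,w)-\tfrac12\partial_w^2g(v,v)+q(\Gamma), \]
where $q(\Gamma)=|\Gamma(v,w)|^2-\langle\Gamma(v,v),\Gamma(w,w)\rangle$. Since $q$ is quadratic,
\[ q(\Gamma)=(1-s)q(\Gamma_1)+s\,q(\Gamma_2)-s(1-s)q(T)+O(\tau). \]
Every $2$-plane has a $g$-orthonormal basis $v,w$ with $dt(w)=0$. For such a basis, $A\geq0$ implies
\[ q(T)=A(v,w)^2-A(v,v)A(w,w)+dt(v)^2|Aw|^2\leq\Lambda\,dt(v)^2A(w,w), \]
where $\Lambda>0$ is a bound for the eigenvalues of $A$, independent of $\tau$. Altogether,
\[ R_g(v,w)\geq(1-s)R_{g_1}(v,w)+sR_{g_2}(v,w)+\bigl(\beta''-\Lambda s(1-s)\bigr)dt(v)^2A(w,w)+O(\tau). \]
For $\tau\leq1/\Lambda$ the third term on the right is non-negative and can be dropped. The three curvature terms depend only on $\pm v\wedge w$, so the resulting inequality holds for all $g$-orthonormal pairs. Hence, for any $g$-orthonormal $e_0,\dots,e_k$,
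\[ \sum_{j=1}^kR_g(e_0,e_j)\geq(1-s)\sum_{j=1}^kR_{g_1}(e_0,e_j)+s\sum_{j=1}^kR_{g_2}(e_0,e_j)+O(\tau). \]
This frame is orthonormal up to $O(\tau)$ for both $g_1$ and $g_2$. By compactness, the two sums on the right exceed a fixed positive constant for all small $\tau$. Thus $g$ has $Ric_k>0$ once $\tau$ is sufficiently small.
\end{proof}

\end{document}
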